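# A short proof of the diversity order of double-scattering MIMO channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shin and Win states that orthogonal space–time block codes have diversity order $n_Tn_Sn_R/\max(n_T,n_S,n_R)$ on a double-scattering channel. As Yang and Belfiore observed, this is false in general: for sizes $(2,2,2)$ the order is 3, not 4. We give a short, self-contained proof of the correct theorem for all sizes, all positive-definite correlation matrices and all finite constellations. It proves the Shin–Win formula in every case where that formula is true, and it determines the error probability up to a constant factor. The proof rotates one row of a Gaussian matrix onto a coordinate axis and then assumes, by symmetry, that this row is the longest. It uses no eigenvalue density.

## 1. The theorem

A random vector or matrix is *standard* if its entries are independent $\mathcal{CN}(0,1)$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $x_+=\max(x,0)$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants for all large values of the argument.

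**The model** is that of [1]. The channel matrix is
$$
H=n_S^{-1/2}\,\Phi_R^{1/2}\,X\,\Phi_S^{1/2}\,Y\,\Phi_T^{1/2}.
$$
Here $X$ and $Y$ are independent and standard, of sizes $n_R\times n_S$ and $n_S\times n_T$. The matrices $\Phi_R,\Phi_S,\Phi_T$ are fixed and positive definite. The receiver knows $H$.

An orthogonal space–time block code [2] is a real-linear map $\mathbf s\mapsto\mathcal G(\mathbf s)$ with $\mathcal G^*\mathcal G=\|\mathbf s\|^2I$. Hence $\mathbf s\mapsto H\mathcal G(\mathbf s)^{\mathsf T}$ is $\|H\|$ times an isometry. In white Gaussian noise, each symbol $s$ therefore passes through a scalar channel
$$
r=\sqrt\gamma\,s+w,\qquad w\sim\mathcal{CN}(0,1),\qquad \gamma=\frac{\rho\,\|H\|^2}{n_T\mathcal R},
$$
where $\rho$ is the signal-to-noise ratio (SNR) and $\mathcal R$ is the code rate.

The symbol is uniform on a finite constellation in $\mathbb C$ with at least two points. The receiver decides by locating $r/\sqrt\gamma$ in a fixed measurable partition of the plane, in which each symbol is interior to its own region. This covers maximum-likelihood detection and the polygonal regions of [1]. Let $P_e(\rho)$ be the average symbol error probability. The *diversity order* is $\lim_{\rho\to\infty}-\log P_e(\rho)/\log\rho$.

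Let $M\le N\le L$ be the numbers $n_T,n_S,n_R$ in increasing order. Theorem 1 of [1] asserts that the diversity order is always $MN$. **That assertion is false**, and Section 5 gives a direct counterexample. The correct statement is as follows.

**Theorem.** *Put $\kappa=M+N-L$. Then*
$$
P_e(\rho)\asymp\rho^{-d}(\log\rho)^q,\qquad d=MN-\left\lfloor\frac{\kappa_+^2}{4}\right\rfloor,
$$
*where $q=1$ if $\kappa$ is positive and odd, and $q=0$ otherwise. In particular, the diversity order is $d$. It equals $n_Tn_Sn_R/\max(n_T,n_S,n_R)$ if and only if $L\ge M+N-1$.*

## 2. Earlier proofs, and what is new

The values of $d$ and $q$ are known.

- **Yang and Belfiore** [3] found the whole diversity–multiplexing tradeoff of this channel. Its value at zero multiplexing gain is $d$, and they noted exactly when $MN$ is attained. They use the joint eigenvalue density of two nested Wishart matrices, asymptotics of determinants, Laplace's method, and a piecewise-linear optimization in three cases.
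- **Aoyagi and Watanabe** [4] obtained the analogous exponent and logarithmic power for real matrices by recursive blow-ups.
- **Tian** [5] has the sharpest result for uncorrelated channels. It gives the exact leading term of $\mathbb E e^{-t\|P\|^2}$, where $P$ is a product of any number of standard matrices. The complex case rests on the joint singular value density with Meijer $G$-function weights. The real two-factor constant is also derived there from the Wishart density.

The shortest earlier route that I know integrates out one Gaussian factor, inserts the Wishart eigenvalue density of the other, and estimates an $M$-fold integral. This is the method of Zheng and Tse [6], whose analysis of Gaussian random codes is closely related to our problem, as [3] points out. That route needs the density, and hence the Jacobian of a spectral decomposition. It then needs upper and lower estimates for an integral whose variables are coupled by a Vandermonde factor.

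**What is new is the proof.** The lemma in Section 3 replaces both the density and the estimation of that integral. It compares the quantity of interest with a product of one-dimensional integrals. The comparison is two-sided, has explicit constants and holds at every SNR. I have not seen this inequality elsewhere. It does not give the full tradeoff of [3] or the exact constants of [5], neither of which is part of the Shin–Win theorem.

The two devices in the lemma are classical. The rotation is the first step in the bidiagonalization of a Gaussian matrix [7, 8]. Taking the longest vector first is the pivoting rule of Businger and Golub [9]. Ordered triangular decompositions have also been used to study diversity in Rayleigh channels [10, 11]. The observation here is that pivoting costs only a constant factor, and that the pivoting event can be dropped after one inequality. So we never need the distribution of an ordered quantity.

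We use only these facts:

- a standard vector is unitarily invariant in law;
- the squared norm of a standard vector in $\mathbb C^a$ has density $u^{a-1}e^{-u}/(a-1)!$;
- $\det(I+KK')=\det(I+K'K)$;
- the determinant is monotone on positive-definite matrices.

## 3. The lemma

Fix real numbers $p>0$ and $t\ge0$. For a standard $m\times n$ matrix $A$ and a standard vector $g\in\mathbb C^a$, put
$$
F_{m,n}=\mathbb E\det(I+tAA^*)^{-p},\qquad f_a=\mathbb E\,(1+t\|g\|^2)^{-p},
$$
with $F_{0,n}=1$.

**Lemma.** *For $1\le m\le n$,*
$$
f_{m+n-1}\,F_{m-1,n-1}\ \le\ F_{m,n}\ \le\ m^{p+1}\,f_{m+n-1}\,F_{m-1,n-1}. \tag{1}
$$
*Consequently,*
$$
\prod_{j=1}^m f_{n-m+2j-1}\ \le\ F_{m,n}\ \le\ (m!)^{p+1}\prod_{j=1}^m f_{n-m+2j-1}. \tag{2}
$$

*Proof.* Let $x$ be the length of the first row of $A$. By Gram–Schmidt, choose a unitary matrix $U$, depending only on that row, such that
$$
AU=\begin{pmatrix}x&0\\ y&B\end{pmatrix},\qquad y\in\mathbb C^{m-1},\quad B\in\mathbb C^{(m-1)\times(n-1)}.
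$$
Given the first row of $A$, the other rows of $AU$ still form a standard matrix. So $x,y,B$ are independent, and $y,B$ are standard. Thus $G=x^2+\|y\|^2$ is the squared norm of $n+(m-1)$ standard entries, and it is independent of $B$.

Let $v=\binom xy$ and $D=\operatorname{diag}(1,\,I+tBB^*)$. Then $I+tAA^*=D+tvv^*$, which has determinant $(1+t\,v^*D^{-1}v)\det D$. The number
$$
v^*D^{-1}v=x^2+y^*(I+tBB^*)^{-1}y
$$
lies between $x^2$ and $G$. Therefore
$$
(1+tx^2)\det(I+tBB^*)\ \le\ \det(I+tAA^*)\ \le\ (1+tG)\det(I+tBB^*). \tag{3}
$$
The right inequality and independence give the lower bound in (1).

For the upper bound, let $E$ be the event that the first row of $A$ is its longest row. Permuting the rows changes neither the law of $A$ nor $\det(I+tAA^*)$, and ties have probability zero. Hence
$$
F_{m,n}=m\,\mathbb E\big[\mathbf 1_E\det(I+tAA^*)^{-p}\big].
$$
Multiplication by $U$ preserves row lengths, so on $E$ every entry of $y$ has modulus at most $x$. Thus on $E$ we have $G\le mx^2$, and so $1+tx^2\ge(1+tG)/m$. The left inequality in (3) now gives
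$$
F_{m,n}\le m^{p+1}\,\mathbb E\big[\mathbf 1_E\,(1+tG)^{-p}\det(I+tBB^*)^{-p}\big].
$$
Drop $\mathbf 1_E$ and use the independence of $G$ and $B$. This proves (1), and iterating it gives (2). ∎

## 4. Proof of the theorem

Put $Z(t)=\mathbb E\,e^{-t\|XY\|^2}$. Steps 1 and 2 are routine reductions of $P_e$ to $Z$. Step 3 applies the lemma.

**Step 1: removing the constellation.** Choose $\delta>0$ so that the disc of radius $\delta$ about each symbol lies in that symbol's decision region. An error requires $|w|\ge\delta\sqrt\gamma$. Given $H$, this has probability $e^{-\delta^2\gamma}$.

Let $\sigma$ be the largest modulus of a symbol. Since $|r-\sqrt\gamma s|^2\le2|r|^2+2\sigma^2\gamma$, the density of $r$ given $H$ and any symbol is at least $\pi^{-1}e^{-2|r|^2}e^{-2\sigma^2\gamma}$. This function has integral $\frac12e^{-2\sigma^2\gamma}$. At each $r$, the decision is wrong for at least half of the symbols. Averaging over the symbol and over $H$ gives
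$$
\tfrac14\,\mathbb E\,e^{-2\sigma^2\gamma}\ \le\ P_e(\rho)\ \le\ \mathbb E\,e^{-\delta^2\gamma}. \tag{4}
$$

**Step 2: removing the correlations.** For a fixed matrix $K$ and a standard vector $g$, diagonalizing $K^*K$ gives $\mathbb E\,e^{-t\|Kg\|^2}=\det(I+tKK^*)^{-1}$. Applying this to each column of $Y$ gives
$$
\mathbb E\,e^{-t\|X\Phi_S^{1/2}Y\|^2}=\mathbb E\det(I+tX\Phi_SX^*)^{-n_T},
\qquad
Z(t)=\mathbb E\det(I+tXX^*)^{-n_T}. \tag{5}
$$
Let $\alpha$ and $\beta$ be the least and greatest eigenvalues of $\Phi_S$. Then $\alpha XX^*\preceq X\Phi_SX^*\preceq\beta XX^*$ in the positive-semidefinite order. So the first expectation in (5) lies between $Z(\beta t)$ and $Z(\alpha t)$.

The fixed invertible factors $\Phi_R^{1/2}$ and $\Phi_T^{1/2}$ change a norm by at most a constant factor in either direction. Hence (4) yields constants $c_1,c_2>0$ such that
$$
\tfrac14Z(c_1\rho)\le P_e(\rho)\le Z(c_2\rho). \tag{6}
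$$

**Step 3: estimating $Z$.** Transposing $XY$ shows that $Z$ is unchanged when $n_R$ and $n_T$ are exchanged. By (5) and $\det(I+tXX^*)=\det(I+tX^*X)$, it is also unchanged when $n_R$ and $n_S$ are exchanged. So $Z$ is symmetric in all three sizes, and $Z=F_{M,L}$ with $p=N$. By (2),
$$
Z(t)\asymp\prod_{j=1}^M f_{a_j}(t),\qquad a_j=L-M+2j-1=N-(\kappa+1-2j). \tag{7}
$$

To estimate one factor, split its integral at $1/t$ and at $1$:
$$
f_a(t)=\frac1{(a-1)!}\int_0^\infty\frac{u^{a-1}e^{-u}}{(1+tu)^{N}}\,du
\ \asymp\ t^{-a}+t^{-N}\int_{1/t}^1u^{a-N-1}\,du+t^{-N}.
$$
Thus $f_a(t)\asymp t^{-\min(a,N)}$ if $a\ne N$, and $f_N(t)\asymp t^{-N}\log t$.

The total exponent in (7) is therefore
$$
\sum_{j=1}^M\min(a_j,N)=MN-\sum_{j=1}^M(\kappa+1-2j)_+ .
$$
Since $\kappa\le M$, the last sum contains all the positive numbers among $\kappa-1,\kappa-3,\dots$. These add up to $\lfloor\kappa_+^2/4\rfloor$, so the exponent is $d$.

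A logarithm arises when $a_j=N$, that is, when $\kappa=2j-1$. This happens for exactly one $j$ if $\kappa$ is positive and odd, and for no $j$ otherwise. Hence $Z(t)\asymp t^{-d}(\log t)^q$, and (6) completes the proof. ∎

## 5. Why the original statement fails

**A counterexample independent of the lemma.** Take $n_T=n_S=n_R=2$. Choose a unitary $U$, depending only on the first row of $X$, such that $XU=\left(\begin{smallmatrix}x&0\\y&b\end{smallmatrix}\right)$ with $x\ge0$. The matrix $U^*Y$ is standard and independent of $X$. Call its rows $u$ and $v$. Then $x,y,b,u,v$ are independent, and
$$
XY=\begin{pmatrix}xu\\ yu+bv\end{pmatrix}.
$$
The event
$$
|b|^2\le1/t,\qquad\|u\|^2\le1/t,\qquad x,\ |y|,\ \|v\|\le1
$$
has probability $\asymp t^{-1}\cdot t^{-2}$, and on it $\|XY\|^2\le5/t$. So $Z(t)\ge c\,t^{-3}$ for large $t$, with $c>0$. By (6), the diversity order is at most 3, whereas [1] asserts 4.

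**The faulty step.** The proof in [1] reads the decay of an expectation $\mathbb E\det(I+tW)^{-1}$ from the almost sure rank of $W$. The rank gives the decay for each fixed $W$, but nearly singular matrices can dominate the average. Indeed, for a standard $M\times L$ matrix $A$, monotone convergence gives
$$
t^{MN}Z(t)\ \uparrow\ \mathbb E\det(AA^*)^{-N}.
$$
By Step 3, this limit is infinite whenever $\kappa\ge1$.

The table compares the two statements. Its last row is one of the numerical examples in [1].

| $(n_T,n_S,n_R)$ | Order asserted in [1] | $P_e$, up to constants |
|---|---|---|
| $(4,2,2)$ | 4 | $\rho^{-4}$ |
| $(4,3,2)$ | 6 | $\rho^{-6}\log\rho$ |
| $(4,4,2)$ | 8 | $\rho^{-7}$ |
| $(4,5,5)$ | 20 | $\rho^{-16}$ |

## 6. Consequences

**Full diversity.** We have $d\le MN=n_Tn_R\cdot n_S/L\le n_Tn_R$. Equality holds throughout exactly when $\kappa\le1$ and $L=n_S$. So the order is $n_Tn_R$ if and only if $n_S\ge n_T+n_R-1$, in agreement with [3]. The condition $n_S\ge\max(n_T,n_R)$ given in [1] is not sufficient.

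**A comparison at every SNR.** For $p=N$ we have $f_a(t)=\mathbb E\,e^{-t\|gh^*\|^2}$, where $g\in\mathbb C^a$ and $h\in\mathbb C^N$ are independent and standard. This is the Laplace transform of the gain of an $a\times N$ keyhole channel. By (2), for every $t\ge0$, $Z(t)$ is within a factor $(M!)^{N+1}$ of the Laplace transform of the total gain of $M$ independent keyhole channels of sizes $a_j\times N$.

**Real matrices.** The lemma holds for real Gaussian matrices with the same proof, taking $U$ orthogonal. For entries $\mathcal N(0,1)$, the second identity in (5) becomes $\mathbb E\,e^{-t\|XY\|^2/2}=\mathbb E\det(I+tXX^{\mathsf T})^{-n_T/2}$. The density of $\|g\|^2$ is now proportional to $u^{a/2-1}e^{-u/2}$. So $a$ and $N$ are both halved in the estimate of $f_a$, and
$$
\mathbb E\,e^{-t\|XY\|^2/2}\asymp t^{-d/2}(\log t)^q .
$$
This recovers, without blow-ups, the exponent and logarithmic power of Aoyagi and Watanabe [4] when the true matrix is zero.
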